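\documentclass{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{dsfont}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[subsection]
\newtheorem{Example}[Definition]{Example}

\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\newcommand{\thistheoremname}{}
\newtheorem*{genericthm*}{\thistheoremname}
\newenvironment{namedthm*}[1]
  {\renewcommand{\thistheoremname}{#1}\begin{genericthm*}}
  {\end{genericthm*}}

\theoremstyle{remark}
\newtheorem{Remark}[Definition]{Remark}

\newcommand{\kk}{\mathds{k}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
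\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Bimod}{\mathbf{Bimod}}
\newcommand{\Dim}{\mathrm{Dim}}
\newcommand{\rDim}{\mathrm{rDim}}
\newcommand{\FP}{\mathrm{FPdim}}
\newcommand{\trs}{\mathrm{s}}
\newcommand{\trt}{\mathrm{t}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}

\title{The Dimension of a Rigid Algebra in a Fusion 2-Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
D\'ecoppet attached a scalar, the dimension, to every connected rigid algebra in a fusion 2-category, and showed that it detects separability. We extend this criterion to all rigid algebras over all fields. Over an algebraically closed field of arbitrary characteristic, we then compute the dimension: it is the product of a positive integer with the index of an inclusion of fusion 1-categories. Answering a question of Johnson-Freyd, we show that the dimension is not a Morita invariant, but that it becomes one after division by the squared norm of the unit. As an application, we prove that a fusion 2-category is separable if and only if the endomorphisms of its unit have non-zero global dimension and its Douglas--Reutter dimension is non-zero. In such a fusion 2-category, a rigid algebra is separable if and only if its underlying multifusion 1-category is.
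\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

By Maschke's theorem, the group algebra of a finite group is separable exactly when the order of the group is invertible in the base field. For a fusion 1-category $\cA$ over an algebraically closed field, the order is replaced by the global dimension $\dim(\cA)$ of \cite{Mu} and \cite{ENO}. Namely, $\cA$ is separable, meaning that its Drinfeld center is semisimple, exactly when $\dim(\cA)\neq 0$ \cite{DSPS}. This criterion is effective because the global dimension is an explicit sum over the simple objects of $\cA$.

Multifusion 1-categories are the rigid algebras, in the sense of \cite{G}, in the 2-category $\mathbf{2Vect}$. Rigid algebras in a general compact semisimple monoidal 2-category $\fC$ were studied by D\'ecoppet in \cite{D7}. Call an algebra $A$ connected if its unit $i:I\rightarrow A$ is a simple 1-morphism. For a connected rigid algebra over an algebraically closed field, he defined a scalar $\Dim_{\fC}(A)$, and proved that $A$ is separable if and only if this scalar is non-zero. Its definition involves the double adjoint of the multiplication in the 2-category of $A$-$A$-bimodules, which is not known beforehand to be semisimple. As a result, the criterion is hard to apply directly.

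In characteristic zero, this difficulty was bypassed in \cite{D9} and \cite{D10}. There, it is shown that every rigid algebra in a fusion 2-category is separable, as had been conjectured in \cite{JFR}. The proof passes through a classification of fusion 2-categories up to Morita equivalence, which rests on Deligne's theorem on symmetric fusion 1-categories and on the existence of minimal non-degenerate extensions. In positive characteristic, the conclusion is false. Separability was decided in \cite{D7} for some families of examples, namely fusion 1-categories, central fusion 1-categories over a separable braided fusion 1-category, and twisted group algebras. We are not aware of a general formula for $\Dim_{\fC}(A)$ in any characteristic. For recent work on rigid algebras in other directions, see \cite{Xu} and \cite{DSZ}.

We first remove the hypotheses from D\'ecoppet's criterion. It is observed in example 3.2.5 of \cite{D7} that, over a general field, the expression defining the dimension depends on choices. We replace it by a canonical element $\Dim_{\fC}(A)$ of the commutative algebra $End(i)$. This element is defined for every rigid algebra, and agrees with the original scalar whenever the latter is defined.

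\begin{namedthm*}{Theorem \ref{thm:criterion}}
Over an arbitrary field, a rigid algebra $A$ in a compact semisimple monoidal 2-category $\fC$ is separable if and only if $\Dim_{\fC}(A)$ is invertible.
\end{namedthm*}

For the remaining results, the base field is algebraically closed, of arbitrary characteristic. A connected rigid algebra $A$ has an underlying fusion 1-category $\cA=Hom_{\fC}(I,A)$. It contains the fusion subcategory $\cB$ generated by the image of $\Omega\fC=End_{\fC}(I)$. We define the index $[\cA:\cB]$ as a sum over the cosets of $\cB$ in $\cA$. It equals $\dim(\cA)/\dim(\cB)$ if $\dim(\cB)\neq 0$, but it also makes sense if both dimensions vanish. Further, we define a positive real number $\deg(A)$ as the ratio of the Frobenius--Perron dimensions of two fusion 1-categories contained in $Hom_{\fC}(I,A\Box A)$. Our main result is the following version of Maschke's theorem.

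\begin{namedthm*}{Theorem \ref{thm:formula}}
Let $A$ be a connected rigid algebra in a compact semisimple monoidal 2-category $\fC$ over an algebraically closed field $\kk$. Then, $\deg(A)$ is a positive integer, and
$$\Dim_{\fC}(A)=\deg(A)\,[\cA:\cB].$$
In particular, $A$ is separable if and only if the characteristic of $\kk$ does not divide $\deg(A)$ and $[\cA:\cB]\neq 0$.
\end{namedthm*}

\noindent The dimension of a general rigid algebra is read off from its connected corners, so this theorem determines it as well. In characteristic zero, the right-hand side is non-zero by \cite{ENO}, and we recover the separability theorem of \cite{D9} without any classification result. Along the way, we confirm the expectation of remark 3.1.5 of \cite{D7} that the bimodule endomorphisms of a rigid algebra form a finite 1-category.

Two algebras in $\fC$ are Morita equivalent if their 2-categories of right modules are equivalent as left $\fC$-module 2-categories. Johnson-Freyd asked whether Morita equivalent connected rigid algebras have the same dimension (see remark 3.2.7 of \cite{D7}). The answer is negative, already in $\mathbf{2Rep}(\mathbb{Z}/2)$ over the complex numbers. However, the failure is entirely due to the unit 1-morphism. Let $|i|^2$ be its squared norm, which is a non-zero scalar, and define the reduced dimension by $\rDim_{\fC}(A)=\Dim_{\fC}(A)/|i|^2$. This definition extends from connected to indecomposable rigid algebras.

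\begin{namedthm*}{Theorem \ref{thm:Morita}}
Morita equivalent indecomposable rigid algebras in a fusion 2-category have the same reduced dimension.
\end{namedthm*}

The reduced dimension is closely related to the dimension of a finite semisimple 2-category $\fM$ introduced by Douglas and Reutter in \cite{DR}, that is
$$\dim(\fM)=\sum_{[M]\in\pi_0(\fM)}\frac{1}{\dim End_{\fM}(M)}.$$
For instance, if $\dim(\Omega\fC)\neq 0$ and $A$ is indecomposable and separable, we prove that $\rDim_{\fC}(A)\dim(\Mod_{\fC}(A))=\dim(\fC)$. We apply this relation to fusion 2-categories themselves. By \cite{D10}, separable fusion 2-categories are fully dualizable. Every fusion 2-category is separable in characteristic zero \cite{D9}, and we determine which ones are in general.

\begin{namedthm*}{Theorem \ref{thm:separableF2C}}
A fusion 2-category $\fC$ over an algebraically closed field is separable if and only if $\dim(\Omega\fC)\neq 0$ and $\dim(\fC)\neq 0$. In this case, a rigid algebra $A$ in $\fC$ is separable if and only if the multifusion 1-category $Hom_{\fC}(I,A)$ is separable.
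\end{namedthm*}

\noindent We show that the first condition holds if and only if all the denominators in $\dim(\fC)$ are non-zero. Thus, the separability of a fusion 2-category depends only on its underlying linear 2-category. We also find that the dimension of a fusion 2-category defined in \cite{D9} is equal to $\dim(\Omega\fC)\dim(\fC)$, and is the image of a positive integer.

Our arguments use M\"uger's squared norms \cite{Mu}. As no pivotal structure is available, we equip each 1-morphism separately with an isomorphism to its double adjoint, as in the pivotalization of \cite{ENO} and the pivotal cover of \cite{Shi}. The integrality of the degree is obtained by splitting a separable commutative algebra one factor at a time, a technique that we borrow from \cite{Bal}.

\subsection*{Outline}

In section \ref{sec:prelim}, we recall the results of \cite{D7} that we need, and set up a calculus of traces. In section \ref{sec:dimension}, we define the dimension over an arbitrary field, express it as a sum, and prove the product formula. Section \ref{sec:Morita} compares the two traces of an object of a fusion 2-category, and deduces the Morita invariance of the reduced dimension. Finally, section \ref{sec:F2C} relates the reduced dimension to the Douglas--Reutter dimension, and characterizes separable fusion 2-categories.

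\section{Preliminaries}\label{sec:prelim}

\subsection{Rigid Algebras and their Modules}\label{sub:modules}

All categories and functors are linear over a field $\kk$. In a 2-category, we write $\circ$ for horizontal composition and $\cdot$ for vertical composition, and we let a 1-morphism stand for its identity 2-morphism. The right adjoint of $f$ is denoted by $f^*$, with unit $\eta^f$ and counit $\epsilon^f$, and its left adjoint by ${^*f}$. For an object $X$, we write $\Lambda(X)$ for the commutative algebra $End(Id_X)$. We say that $Y$ is a condensate of $X$ if $Id_Y$ is a direct summand of a 1-morphism that factors through $X$.

A 2-category is compact semisimple \cite{D5} if its $Hom$-categories are finite semisimple, it has left and right adjoints, it is Cauchy complete, and its set $\pi_0$ of connected components is finite. In such a 2-category, the direct summands of $X$ correspond to the idempotents of $\Lambda(X)$. A simple 1-morphism $f:X\rightarrow Y$ is supported on one simple summand of $X$, whose idempotent we denote by $p_f$, and on one simple summand of $Y$. The following standard facts are statements about the multifusion 1-categories $End(X)$.
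\begin{enumerate}[label=(S\arabic*)]
\item Two non-zero 1-morphisms that are composable through a simple object have a non-zero composite. If $Y$ is simple and $f:X\rightarrow Y$ is non-zero, then $\epsilon^f$ has a section.
\item A 1-morphism $g$ between simple objects such that $h\circ g\cong Id$ for some $h$ is an equivalence.
\item Every 1-morphism $f$ is isomorphic to $f^{**}$.
\end{enumerate}

Throughout, $\fC$ is a compact semisimple monoidal 2-category with product $\Box$ and unit $I$, which we take to be strict cubical. We set $\Omega\fC=End_{\fC}(I)$. We call $\fC$ a fusion 2-category if $\kk$ is algebraically closed, $I$ is simple, and all objects have left and right duals.

An algebra $A$ in $\fC$ is rigid if its multiplication $m:A\Box A\rightarrow A$ has a right adjoint in the 2-category $\Bimod_{\fC}(A)$ of $A$-$A$-bimodules. It is separable if, moreover, $\epsilon^m$ has a section in this 2-category. We write $i:I\rightarrow A$ for the unit, and $Z(A)=End_{A\text{-}A}(A)$. A right $A$-module $N$ has an action $n^N:N\Box A\rightarrow N$ and a unitor $\rho^N:n^N\circ(N\Box i)\cong Id_N$. A module 1-morphism $g:N\rightarrow N'$ comes with a 2-isomorphism $\psi^g:n^{N'}\circ(g\Box A)\cong g\circ n^N$. For a rigid algebra $A$, we use the following results.
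\begin{enumerate}[label=(R\arabic*)]
\item The 2-categories $\Mod_{\fC}(A)$ and $\Bimod_{\fC}(A)$ have left and right adjoints (theorem 2.2.8 of \cite{D7}), and are Cauchy complete (proposition 3.3.8 of \cite{D4}).
\item Precomposition with the unit gives equivalences
$$Hom_A(X\Box A,N)\simeq Hom_{\fC}(X,N),\qquad Hom_{A\text{-}A}(A\Box A,P)\simeq Hom_{\fC}(I,P)$$
(lemma 3.2.13 of \cite{D4} and its analogue for bimodules). The inverse of the first sends $f$ to $\widehat{f}:=n^N\circ(f\Box A)$.
\item The algebra $A$ is separable if and only if $Z(A)$ is finite semisimple (theorem 3.1.6 of \cite{D7}).
\end{enumerate}
Every statement about right modules has a mirror image for left modules.

If $A$ is not separable, then $\Mod_{\fC}(A)$ need not be semisimple. We will work within its semisimple part.

\begin{Definition}
We write $\fM_A$ for the full sub-2-category of $\Mod_{\fC}(A)$ on the modules $N$ for which $End_A(N)$ is finite semisimple.
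\end{Definition}

\begin{Lemma}\label{lem:MA}
Let $A$ be a rigid algebra. The objects of $\fM_A$ are the condensates of the free modules $X\Box A$. The 2-category $\fM_A$ is compact semisimple, and is stable under the left action of $\fC$.
\end{Lemma}
\begin{proof}
Let $N$ be in $\fM_A$. If $\epsilon^{n^N}$ had no section, it would be annihilated by a non-zero element $z$ of $\Lambda(N)$. The triangle identity would give $z\circ n^N=0$, and precomposing with $N\Box i$ would give $z=0$. So $N$ is a condensate of $N\Box A$.

Conversely, let $N$ be a condensate of $X\Box A$. As in the proof of proposition 3.1.2 of \cite{D7}, $Hom_A(N,N')$ is then a condensate of $Hom_{\fC}(X,N')$ for every module $N'$. It is therefore finite semisimple by lemma 1.5.4 of \cite{D7}.

Condensates of free modules are closed under direct sums, condensates, and the action of $\fC$. Finally, by (R2), every simple module receives a non-zero 1-morphism from some $X\Box A$, with $X$ in a fixed set of representatives of $\pi_0(\fC)$. Hence, $\pi_0(\fM_A)$ is finite.
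\end{proof}

If $A$ is separable, then $\fM_A=\Mod_{\fC}(A)$ by lemma 3.1.1 of \cite{D7}.

The 1-category $\cA:=Hom_{\fC}(I,A)\simeq End_A(A)$ is multifusion, with unit $i$. We write $i=\oplus_{j\in J}i_j$, where the $i_j$ are simple and pairwise non-isomorphic. The algebra $\KK:=End(i)$ is the product of the fields $\KK_j:=End(i_j)$, and we let $\pi_j$ be its primitive idempotents. By (R2), the bimodule 1-morphism $m$ has endomorphism algebra $\KK$, and splits accordingly as $m=\oplus_j m_j$. Likewise, the right module $A$ is a direct sum of simple modules ${_jA}$, with $i_j$ landing in ${_jA}$.

Given a right module $N$, conjugating $n^N\circ(N\Box\pi_j)$ by $\rho^N$ produces an idempotent endomorphism $\pi_j^N$ of $Id_N$ in $\fC$. These idempotents commute with all module 1-morphisms. We write $N_j$ for the summand of the object $N$ of $\fC$ cut out by $\pi^N_j$, so that (R2) restricts to
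\begin{equation}\label{eqn:corner}
Hom_A(X\Box {_jA},N)\simeq Hom_{\fC}(X,N_j).
\end{equation}

\subsection{Traces}\label{sub:traces}

Consider a linear 2-category with adjoints whose $Hom$-categories are Cauchy complete. Taking double right adjoints is a 2-functor that is the identity on objects and on the algebras $\Lambda(X)$. By uniqueness of adjoints, it commutes canonically with every 2-functor.

\begin{Definition}
A pivotal structure on $f:X\rightarrow Y$ is a 2-isomorphism $\phi_f:f\cong f^{**}$. Given such a structure, the source and target traces of $a\in End(f)$ are
\begin{align*}
\trs(a)&:=\epsilon^{f^*}\cdot\big(f^*\circ(\phi_f\cdot a)\big)\cdot\eta^f\in\Lambda(X),\\
\trt(a)&:=\epsilon^{f}\cdot\big((a\cdot\phi_f^{-1})\circ f^*\big)\cdot\eta^{f^*}\in\Lambda(Y).
\end{align*}
The defect of a 2-isomorphism $a:f\cong g$ between pivotal 1-morphisms is the automorphism $\phi_f^{-1}\cdot(a^{**})^{-1}\cdot\phi_g\cdot a$ of $f$. We call $a$ pivotal if its defect is the identity.
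\end{Definition}

The map $\trs$ is $\Lambda(X)$-linear and the map $\trt$ is $\Lambda(Y)$-linear. We will use the following rules. The first five are immediate from the definitions.
\begin{enumerate}[label=(T\arabic*)]
\item Identities, composites of pivotal 1-morphisms, and images of pivotal 1-morphisms under 2-functors are pivotal. Traces commute with 2-functors, and are invariant under conjugation by pivotal 2-isomorphisms.
\item For endomorphisms $a$ and $b$ of composable pivotal 1-morphisms, we have $\trs(b\circ a)=\trs(\trs(b)\circ a)$ and $\trt(b\circ a)=\trt(b\circ\trt(a))$.
\item If $f$ is pivotal, then so is $f^*$, using $(\phi_f^{-1})^*$. We have $\trt(f^*)=\trs(f)$, and $\trs(z\circ f^*)=\trt(f\circ z)$ for $z\in\Lambda(X)$.
\item A pivotal structure on $f$ restricts to the summand cut out by idempotents $p\in\Lambda(X)$ and $q\in\Lambda(Y)$. The traces of this summand are those of $q\circ f\circ p$.
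\item The pivotal structures on $f$, if there are any, form a torsor over $Aut(f)$. Taking defects commutes with 2-functors, and with whiskering by pivotal 1-morphisms.
\item In a monoidal 2-category, or a module 2-category over it, the interchanger $(f\Box 1)\circ(1\Box g)\cong(1\Box g)\circ(f\Box 1)$ of two pivotal 1-morphisms is pivotal.
\end{enumerate}
To see (T6), note that interchangers are natural with respect to units and counits. Therefore, the double adjoint of the interchanger of $f$ and $g$ is the interchanger of $f^{**}$ and $g^{**}$. The claim then follows from naturality with respect to $\phi_f$ and $\phi_g$.

\begin{Lemma}\label{lem:nonvanishing}
Let $f:X\rightarrow Y$ be a non-zero pivotal 1-morphism. The image of $\trt:End(f)\rightarrow\Lambda(Y)$ consists of the endomorphisms of $Id_Y$ that factor through $\epsilon^f$. In particular, the map $\trt$ is non-zero if $End(Y)$ is semisimple. Likewise, the map $\trs$ is non-zero if $End(X)$ is semisimple.
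\end{Lemma}
\begin{proof}
By adjunction, $a\mapsto((a\cdot\phi_f^{-1})\circ f^*)\cdot\eta^{f^*}$ is a bijection from $End(f)$ to $Hom(Id_Y,f\circ f^*)$. Further, $\epsilon^f\neq 0$ as $f\neq 0$. The argument for $\trs$ is dual.
\end{proof}

\begin{Definition}
Assume that $End(f)=\kk$ and $f\cong f^{**}$. The squared norm of $f$ is the scalar $|f|^2:=\trt(f)\circ f\circ\trs(f)$.
\end{Definition}

Rescaling $\phi_f$ rescales the two traces by inverse factors, so $|f|^2$ does not depend on any choice. It is preserved by every 2-functor $F$ such that $End(F(f))=\kk$. We have $|f^*|^2=|f|^2$, and $|f|^2=1$ if $f$ is an equivalence or the inclusion of a summand. By lemma \ref{lem:nonvanishing}, squared norms are non-zero in a compact semisimple 2-category.

\begin{Lemma}\label{lem:cusp}
Let $g:X\rightarrow Y$ and $h:Y\rightarrow X$ be pivotal 1-morphisms in a compact semisimple 2-category over an algebraically closed field. Assume that there is a pivotal 2-isomorphism between $h\circ g$ and a simple summand of $Id_X$. If $\trt(g)\circ g$ and $h\circ\trs(h)$ are scalars, then these scalars are equal.
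\end{Lemma}
\begin{proof}
Write $g$ and $h$ as matrices indexed by the simple summands of $X$ and $Y$, and let $P$ be the summand of $X$ that supports $h\circ g$. There is a summand $W$ of $Y$ with a pivotal 2-isomorphism $h_{PW}\circ g_{WP}\cong Id_P$. By (S1), we have $g_{WP'}=0$ and $h_{P'W}=0$ for $P'\neq P$. The two scalars are therefore $\trt(g_{WP})$ and $\trs(h_{PW})$. Now, $\trs(h_{PW})\trs(g_{WP})=1$ by (T2), whereas $\trt(g_{WP})\trs(g_{WP})=1$ because $g_{WP}$ is an equivalence by (S2).
\end{proof}

\subsection{Finite Tensor 1-Categories}\label{sub:finite}

In this subsection, $\kk$ is algebraically closed, and finite tensor 1-categories have a simple unit $\one$. A tensor functor $F:\cP\rightarrow\cQ$ between them is surjective if every object of $\cQ$ is a subquotient of an object in its image. We use the following results from \cite{EGNO}, which hold in every characteristic.
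\begin{enumerate}[label=(F\arabic*)]
\item Tensor functors preserve Frobenius--Perron dimensions of objects (proposition 4.5.7). If $F$ is surjective, then it preserves projective objects (theorem 6.1.16), and its right adjoint satisfies $\FP(F^*(\one))=\FP(\cP)/\FP(\cQ)$ (lemma 6.2.4).
\item An exact module 1-category over a finite multitensor 1-category that is generated by an object $x$ is equivalent to the 1-category of modules over the algebra $\underline{End}(x)$. Its module endofunctors are given by the bimodules over this algebra (sections 7.10 and 7.11).
\item The module endofunctors of an indecomposable exact $\cP$-module 1-category form a finite tensor 1-category, whose Frobenius--Perron dimension is $\FP(\cP)$ (section 7.12 and corollary 7.16.7).
\end{enumerate}

Let $x$ be a simple object of an exact $\cP$-module 1-category, and let $\mathcal{M}$ be the indecomposable summand that contains $x$. Acting on $x$ defines a 1-morphism $f_x:\cP\rightarrow\mathcal{M}$ in the 2-category of exact $\cP$-module 1-categories. We have $End(f_x)=\kk$, and $f_x^*\circ f_x$ is given by the algebra $\underline{End}_{\cP}(x)$.

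By adjunction, 2-morphisms $\phi:f_x\Rightarrow f_x^{**}$ correspond to forms $\lambda:\underline{End}_{\cP}(x)\rightarrow\one$. The form $\lambda$ is Frobenius if and only if $f_x^*\circ\phi$ is invertible, that is, if and only if $\phi$ is invertible. In this case, write $u$, $\mu$ and $\Delta$ for the unit, multiplication and comultiplication of $\underline{End}_{\cP}(x)$. Then, $\trs(f_x)$ and $\trt(f_x)$ are the scalars $\lambda u$ and $\mu\Delta$, and we set
$$|x|^2_{\cP}:=|f_x|^2=\lambda\mu\Delta u.$$

If $\cP$ is fusion, then this scalar is always defined, because there is a non-zero form $\lambda$, and both $f_x$ and $f_x^{**}$ are simple. For $x$ in $\cP$, it is M\"uger's squared norm, and $\dim(\cP)=\sum_x|x|^2_{\cP}$.

Finally, let $f:X\rightarrow Y$ be a simple 1-morphism with $f\cong f^{**}$ in a 2-category with adjoints, and assume that $Hom(X,Y)$ is finite semisimple. Applying the 2-functors $Hom(X,-)$ and $Hom(-,Y)$, we find
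\begin{equation}\label{eqn:representable}
|f|^2=|f|^2_{End(X)},\qquad |f|^2=|f|^2_{End(Y)},
\end{equation}
provided that $End(X)$, respectively $End(Y)$, is a finite tensor 1-category.

\begin{Lemma}\label{lem:tower}
Let $\cP\rightarrow\cQ$ be a surjective tensor functor, and $x$ a simple object of an exact $\cQ$-module 1-category. If $|\one_{\cQ}|^2_{\cP}$ and $|x|^2_{\cQ}$ are defined, then so is $|x|^2_{\cP}$, and $|x|^2_{\cP}=|\one_{\cQ}|^2_{\cP}\,|x|^2_{\cQ}$.
\end{Lemma}
\begin{proof}
By (F1), restriction is a 2-functor from exact $\cQ$-modules to exact $\cP$-modules. The $\cP$-module functor $f_x$ is the composite of the $\cP$-module functor $f_{\one}:\cP\rightarrow\cQ$ with the restriction of the $\cQ$-module functor $f_x$. The traces of these two functors are scalars, so they multiply by (T2).
\end{proof}

The proof of the next lemma is an instance of the splitting tower of \cite{Bal}.

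\begin{Lemma}\label{lem:symmetric}
Let $L$ be a separable commutative algebra in a finite symmetric tensor 1-category $\mathcal{S}$. Then, $d:=\FP(L)$ is an integer. Further, the trace form $\lambda:L\rightarrow\one$ is a Frobenius form, with $\mu\Delta=Id_L$ and $\lambda u=d$ in $\kk$.
\end{Lemma}
\begin{proof}
We claim that some symmetric tensor functor from $\mathcal{S}$ to a finite symmetric tensor 1-category sends $L$ to a product of copies of the algebra $\one$. We argue by induction on $\lceil\FP(L)\rceil$, the case $L=0$ being trivial. Every $L$-module is a summand of a free one, so that $L$-modules form a finite symmetric multitensor 1-category. Let $\mathcal{S}'$ be one of its indecomposable factors, and $F:\mathcal{S}\rightarrow\mathcal{S}'$ the corresponding component of the free module functor. The separability idempotent gives an isomorphism of algebras $F(L)\cong\one\times L'$. The algebra $L'$ is separable and commutative, and $\FP(L')=\FP(L)-1$. This proves the claim.

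The lemma is clear for a product of copies of $\one$. It follows in general because symmetric tensor functors are exact and faithful, and preserve both trace forms and Frobenius--Perron dimensions.
\end{proof}

\section{The Dimension of a Rigid Algebra}\label{sec:dimension}

\subsection{The Dimension over an Arbitrary Field}

Let $\kk$ be any field, and $A$ any rigid algebra in $\fC$. In this subsection, all traces are taken in $\Bimod_{\fC}(A)$.

\begin{Lemma}\label{lem:canonical}
The bimodule 1-morphism $m$ admits pivotal structures, and each of them restricts to every $m_j$. Exactly one of them satisfies $m\circ\trs(m)=Id_m$.
\end{Lemma}
\begin{proof}
We begin as in section 3.2 of \cite{D7}. By (S3), $m_j$ and $m_j^{**}$ are isomorphic in $\fC$. They remain so after precomposition with $i\Box i$, and so they are isomorphic as bimodule 1-morphisms by (R2). As the $m_j$ are simple and pairwise non-isomorphic, the first assertion follows.

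Fix a pivotal structure $\phi$, and set $c:=m\circ\trs(m)\in\KK$. Every $\kappa\in\KK$ has the form $m\circ z$, where $z\in\Lambda(A\Box A)$ corresponds to $\kappa\Box i$ under (R2). Hence, $m\circ\trs(\kappa)=\kappa c$. The 1-category $End_{A\text{-}A}(A\Box A)$ is semisimple by (R2), so $\trs$ is non-zero on $\KK_j$ by lemma \ref{lem:nonvanishing}. Its values on $\KK_j$ lie in the factor of $\Lambda(A\Box A)$ that acts non-trivially on $m_j$. This factor is a field, so it acts faithfully on $m_j$. Thus, every component of $c$ is non-zero. Replacing $\phi$ by $\phi\cdot\kappa$ replaces $c$ by $\kappa c$, which proves the second assertion.
\end{proof}

Let $\FF$ be the algebra of bimodule endomorphisms of $Id_A$. It embeds into $\KK$ by $z\mapsto z\circ m$, and so it is a product of fields. Let $\FF_j$ be the factor that acts non-trivially on $m_j$. With the distinguished pivotal structure of lemma \ref{lem:canonical}, the target trace restricts to an $\FF_j$-linear map $\trt:\KK_j\rightarrow\FF_j$.

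\begin{Definition}\label{def:dimension}
If the field extension $\KK_j/\FF_j$ is separable, we let $\Dim_j(A)$ be the unique element of $\KK_j$ such that
$$\trt(\kappa)=\mathrm{Tr}_{\KK_j/\FF_j}\big(\Dim_j(A)\,\kappa\big)\quad\text{for all }\kappa\in\KK_j.$$
Otherwise, we set $\Dim_j(A)=0$. The dimension of $A$ is the element $\Dim_{\fC}(A):=(\Dim_j(A))_{j\in J}$ of $\KK$.
\end{Definition}

If $\KK_j=\kk$, then $\Dim_j(A)=|m_j|^2$. In particular, if $\KK=\kk$, then $\Dim_{\fC}(A)=|m|^2$, which is definition 3.2.3 of \cite{D7}.

\begin{Theorem}\label{thm:criterion}
Over an arbitrary field, a rigid algebra $A$ in a compact semisimple monoidal 2-category $\fC$ is separable if and only if $\Dim_{\fC}(A)$ is invertible.
\end{Theorem}
\begin{proof}
If $\Dim_{\fC}(A)$ is invertible, then $\trt:\KK\rightarrow\FF$ is surjective, since every factor of $\FF$ is some $\FF_j$. By lemma \ref{lem:nonvanishing}, the identity of $Id_A$ factors through $\epsilon^m$, so $A$ is separable.

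Conversely, let $A$ be separable. Then, $Z(A)$ is semisimple by (R3), so $\trt$ is non-zero on every $\KK_j$ by lemma \ref{lem:nonvanishing}. It remains to show that $\KK_j/\FF_j$ is separable. Consider the homomorphism of algebras
$$\KK\otimes_{\FF}\KK\rightarrow End(m^*\circ m),\qquad\kappa\otimes\kappa'\mapsto\kappa^*\circ\kappa'.$$
By adjunction, it is identified with the composition map
$$Hom(m\circ m^*,Id_A)\otimes_{\FF}Hom(Id_A,m\circ{^*m})\rightarrow Hom(m\circ m^*,m\circ{^*m}),$$
which is injective because $Z(A)$ is semisimple. Write $\kappa=m\circ z$ and $\kappa'=m\circ z'$ with $z,z'\in\Lambda(A\Box A)$. Then, $\kappa^*\circ\kappa'=z\circ m^*\circ m\circ z'$ is central in $End(m^*\circ m)$. This last algebra is semisimple, so its center is reduced. Hence, $\KK_j\otimes_{\FF_j}\KK_j$ is reduced, as required.
\end{proof}

\begin{Remark}\label{rem:corners}
Assume that $\kk$ is algebraically closed. The corner ${_jA_j}$ is a connected algebra with unit $i_j$ (see remark 3.2.8 of \cite{D7}). The 2-functor $P\mapsto{_jP_j}$ from $\Bimod_{\fC}(A)$ to $\Bimod_{\fC}({_jA_j})$ sends $m_j$ to the multiplication of ${_jA_j}$, extended by zero. Thus, ${_jA_j}$ is rigid, and $\Dim_j(A)=\Dim_{\fC}({_jA_j})$.
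\end{Remark}

\subsection{A Summation Formula}\label{sub:sum}

From now on, $\kk$ is algebraically closed, and $I$ is simple. The second assumption is harmless when studying a connected algebra $A$. Namely, its unit is supported on one simple summand $I'$ of $I$, and $A$ as well as its bimodules lie in the monoidal 2-category $I'\Box\fC\Box I'$.

\begin{Definition}
The reduced dimensions of a rigid algebra $A$ are the scalars $\rDim_j(A):=\Dim_j(A)/|i_j|^2$. If they all coincide, as is the case when $A$ is connected, we denote their common value by $\rDim_{\fC}(A)$.
\end{Definition}

Fix a pivotal structure on $i$, and let $N$ be in $\fM_A$. By (S3), the module 1-morphism $n^N$ admits pivotal structures. By (R2), its automorphisms correspond bijectively to the automorphisms of $n^N\circ(N\Box i)$ in $\fC$. Thus, by (T5), there is a unique pivotal structure on the module 1-morphism $n^N$ for which $\rho^N$ is pivotal in $\fC$. Using it, we define, for any endomorphism $z$ of $Id_N$ in $\fC$, a module endomorphism of $Id_N$ by
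$$\theta^N(z):=\trt\big(n^N\circ(z\Box A)\big).$$
By uniqueness of the pivotal structure, we have $\theta^{X\Box N}(X\Box z)=X\Box\theta^N(z)$.

\begin{Lemma}\label{lem:theta}
If $N$ is a simple object of $\fM_A$ with $N_j\neq 0$, then $\theta^N(\pi^N_j)=\rDim_j(A)\,\trs(i_j)$.
\end{Lemma}
\begin{proof}
We first examine the regular module. The unitor $\rho:m\circ(A\Box i)\cong Id_A$ is a 2-isomorphism of left modules. By (R2), the bimodule automorphisms of $m$ correspond bijectively to the left module automorphisms of $m\circ(A\Box i)$. So we may choose a pivotal structure on the bimodule 1-morphism $m$ for which $\rho$ is pivotal. It induces the structure fixed above on $n^A=m$. As $m\circ(\pi^A_j\Box A)$ is the projection onto $m_j$, we have $\theta^A(\pi^A_j)=\trt(m_j)$. Define three scalars by
$$\tau:=\trt(m_j)\circ m_j,\qquad c:=m_j\circ\trs(m_j),\qquad c':=\trt(i_j)\circ i_j.$$
Then, $\theta^A(\pi^A_j)$ acts on the summand ${_jA}$ as $\tau$.

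The 2-isomorphism $\rho$ identifies $m_j\circ(A\Box i_j)$ with the summand of $Id_A$ cut out by $\pi_j^A$, which is simple as a left module 1-morphism. We apply lemma \ref{lem:cusp} to $g=A\Box i_j$ and $h=m_j$ in the analogue of $\fM_A$ for left modules, and find $c=c'$. Since $\Dim_j(A)=\tau c$ and $|i_j|^2=\trs(i_j)c'$, we obtain $\tau=\rDim_j(A)\trs(i_j)$.

We now pass to $N$. By equation (\ref{eqn:corner}), there are an object $X$ and a simple module 1-morphism $g:X\Box A\rightarrow N$ supported on $X\Box{_jA}$. Choose a pivotal structure on $g$. By the unit axiom for $g$, the whiskering of $\psi^g$ with $X\Box A\Box i$ is a composite of an interchanger with whiskerings of $\rho^N$ and $(\rho^{X\Box A})^{-1}$. It is therefore pivotal. By (R2) and (T5), the module 2-isomorphism $\psi^g$ is itself pivotal. It conjugates
$$n^N\circ(\pi^N_j\Box A)\circ(g\Box A)\quad\text{into}\quad g\circ n^{X\Box A}\circ(X\Box\pi^A_j\Box A).$$
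As $\trt(g)$ is a scalar, taking target traces gives
$$\theta^N(\pi^N_j)\,\trt(g)=\trt\big(g\circ(X\Box\theta^A(\pi^A_j))\big)=\tau\,\trt(g).$$
By lemma \ref{lem:nonvanishing}, $\trt(g)\neq 0$, and the result follows.
\end{proof}

Set $M={_jA}$, and let $X$ be a simple object of $\fC$. For a module endomorphism $z$ of $Id_{X\Box M}$, we define the scalar
\begin{equation}\label{eqn:E}
E(z):=\trs\big(z\circ(X\Box i_j)\big)/\trs(i_j),
\end{equation}
where the traces are taken in $\fC$. Note that $E(1)=1$. If $N$ is a simple object of $\fM_A$, we define the weight of a simple module 1-morphism $g:X\Box M\rightarrow N$ by
\begin{equation}\label{eqn:weight}
w(g):=|g|^2E(p_g)=\trt(g)\,E(\trs(g)).
\end{equation}

\begin{Proposition}\label{prop:sum}
Let $N$ be a simple object of $\fM_A$ with $N_j\neq 0$. There are scalars $\omega(Y)$, indexed by the simple summands $Y$ of the object $N_j$ of $\fC$, such that
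$$\rDim_j(A)=\sum_Y\omega(Y),$$
and such that $w(\widehat{f})=\omega(Y)\,|f|^2$ for every simple object $X$ and every simple 1-morphism $f:X\rightarrow Y$ in $\fC$.
\end{Proposition}
\begin{proof}
Let $q_Y$ be the idempotent corresponding to $Y$, and set $\omega(Y):=\theta^N(q_Y)/\trs(i_j)$. The first equality is lemma \ref{lem:theta}.

View $f$ as a 1-morphism to $N$, and choose a pivotal structure on it. This makes $\widehat{f}=n^N\circ(f\Box A)$ pivotal. The 2-isomorphism $\widehat{f}\circ(X\Box i)\cong f$ is pivotal, as it is composed of an interchanger and $\rho^N$. Further, $\widehat{f}$ is supported on $X\Box M$. Thus, (T2) gives
$$\trt(\widehat{f})=\theta^N(\trt(f)),\qquad\trs(f)=\trs(i_j)\,E(\trs(\widehat{f})).$$
By the first equality, the scalar $\trs(f)\trt(\widehat{f})$ is $|f|^2\theta^N(q_Y)$. By the second, it is $\trs(i_j)w(\widehat{f})$.
\end{proof}

The following fact is proposition 2.17 of \cite{ENO} in characteristic zero. We will need it in every characteristic.

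\begin{Corollary}\label{cor:homdimension}
Let $X$ and $Y$ be simple objects in the same connected component of a compact semisimple 2-category. Summing over the isomorphism classes of simple 1-morphisms $f:X\rightarrow Y$, we have
$$\sum_f|f|^2=\dim End(X)=\dim End(Y).$$
\end{Corollary}
\begin{proof}
Consider the connected rigid algebra $A=End(X)$ in $\mathbf{2Vect}$. The module $N=Hom(X,Y)$ is indecomposable, and it is a condensate of $A$ by (S1). So it is a simple object of $\fM_A$. Its simple summands in $\mathbf{2Vect}$ correspond to the simple 1-morphisms $f:X\rightarrow Y$. The module functor $A\rightarrow N$ associated with the inclusion of such a summand is $Hom(X,f)$, whose weight is $|f|^2$. By proposition \ref{prop:sum}, the sum equals $\rDim_{\mathbf{2Vect}}(A)$, so it does not depend on $Y$. Taking $Y=X$ gives the first equality. The second follows by taking adjoints.
\end{proof}

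\subsection{The Degree and the Index}

In this subsection, $A$ is a connected rigid algebra. We consider the multifusion 1-category
$$\cE:=End_{A\text{-}A}(A\Box A)\simeq Hom_{\fC}(I,A\Box A).$$
It acts on $\cA\simeq Hom_{A\text{-}A}(A\Box A,A)$ by precomposition, and this action commutes with that of $Z(A)$ by postcomposition. We have $\underline{End}_{\cE}(m)=R$, where $R:=m^*\circ m$. Exactly one simple summand of the unit of $\cE$ acts non-trivially on $m$. We write $\cE_1$ for the corresponding diagonal component of $\cE$. It is a fusion 1-category containing $R$.

\begin{Lemma}\label{lem:center}
The action of $Z(A)$ on $\cA$ induces a monoidal equivalence $Z(A)\simeq End_{\cE}(\cA)$. In particular, $Z(A)$ is a finite tensor 1-category, and $\FP(Z(A))=\FP(\cE_1)$. Moreover, $Z(A)$ is braided, and $z\mapsto z\circ i$ lifts to a faithful braided functor from $Z(A)$ to the Drinfeld center of $\cA$.
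\end{Lemma}
\begin{proof}
Additive functors between semisimple 1-categories are exact. Therefore, the kernel and cokernel in $End_{\fC}(A)$ of a bimodule 2-morphism inherit bimodule structures, and $Z(A)$ is abelian. The functor $Z(A)\rightarrow\cA$ given by $z\mapsto z\circ m$ is exact and faithful, and has the left adjoint $a\mapsto a\circ m^*$. By the monadicity theorem, it identifies $Z(A)$ with the 1-category $\cA_R$ of right $R$-modules in $\cA$.

On the other hand, $m$ generates $\cA$ over $\cE$, as $a$ is obtained by acting with $a\Box i$ on $m$. By (F2), evaluation at $m$ also identifies $End_{\cE}(\cA)$ with $\cA_R$, that is, with the 1-category of $R$-$R$-bimodules in $\cE$. All of these bimodules lie in $\cE_1$, so the first two assertions follow from (F3).

For 1-morphisms $f$ and $g$ in $\fC$ with target $A$, write $f*g:=m\circ(f\Box g)$. Given $z$ in $Z(A)$, set $\bar{z}:=z\circ i$. The right and left module structures of $z$ give 2-isomorphisms
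$$\gamma^z_f:\bar{z}*f\cong z\circ f\cong f*\bar{z}.$$
They are natural in $f$, and multiplicative in both $f$ and $z$, in the manner of half-braidings. Restricting to $f$ in $\cA$ defines a faithful monoidal functor to the Drinfeld center. A 2-morphism $\bar{z}\Rightarrow\bar{y}$ extends uniquely to a right module 2-morphism $z\Rightarrow y$, and uniquely to a left module one. These extensions agree if and only if the given 2-morphism commutes with $\gamma^z_f$ and $\gamma^y_f$ for $f=Id_A$. The braiding $\gamma^z_{\bar{y}}$ of the Drinfeld center has this property, by naturality of $\gamma^z$ with respect to $\gamma^y_f$. So it lifts to $Z(A)$, and the axioms of a braiding hold by faithfulness.
\end{proof}

\begin{Remark}
The equivalence $Z(A)\simeq\cA_R$ uses no assumption on $\kk$, on $I$, or on the unit of $A$. Hence, $Z(A)$ is a finite 1-category for every rigid algebra in a compact semisimple monoidal 2-category.
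\end{Remark}

Let $A^0$ be the sum of the simple summands of the object $A$ that lie in the connected component of $I$, and let $A'$ be the sum of the remaining ones. Note that $Hom_{\fC}(I,A^0)=\cA$.

\begin{Lemma}
The object $A^0$ is a connected rigid subalgebra of $A$.
\end{Lemma}
\begin{proof}
A simple object $X$ in the component of $I$ is a condensate of $I$. For any simple object $Y$, both $X\Box Y$ and $Y\Box X$ are then condensates of $Y$, so their simple summands lie in the component of $Y$. It follows that $A^0$ is a subalgebra, and that $A=A^0\boxplus A'$ as $A^0$-$A^0$-bimodules. The multiplication of $A^0$ is the composite of $m$ with the inclusion of one bimodule summand and the projection onto another. All three have right adjoints as $A^0$-$A^0$-bimodule 1-morphisms.
\end{proof}

Write $\cE^0\simeq Hom_{\fC}(I,A^0\Box A^0)$, $\cE_1^0$ and $R^0$ for the objects associated with $A^0$. Under (R2), the product of $\cE$ and its action on $\cA$ are given by
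$$(e,e')\mapsto(m\Box m)\circ(A\Box e\Box A)\circ e',\qquad(a,e)\mapsto m\circ(m\Box A)\circ(A\Box a\Box A)\circ e.$$
Thus, $\cE^0$ is a full multifusion subcategory of $\cE$, and it acts on $\cA$ by restriction. In particular, $\cE^0_1$ is a fusion subcategory of $\cE_1$.

\begin{Definition}
The degree of $A$ is $\deg(A):=\FP(\cE_1)/\FP(\cE_1^0)$.
\end{Definition}

\begin{Proposition}\label{prop:degree}
The degree of $A$ is a positive integer, and we have $\Dim_{\fC}(A)=\deg(A)\,\Dim_{\fC}(A^0)$.
\end{Proposition}
\begin{proof}
By lemma \ref{lem:center}, restriction along $\cE^0\subseteq\cE$ gives a tensor functor $U:Z(A)\rightarrow Z(A^0)$. The functors from $Z(A)$ and $Z(A^0)$ to the Drinfeld center of $\cA$ are both given by restricting further to the objects $a\Box a'$ of $\cE^0$, with $a,a'$ in $\cA$. So $U$ commutes with them, and is therefore braided. Consider the algebra $L:=U^*(\one)$ in $Z(A)$ (for the general theory of such algebras, see \cite{BN}).

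We first show that $U$ is surjective and that $L$ is separable. The algebra $R^0$ is the largest summand of $R$ that lies in $\cE^0$. As $\cE^0$ is closed under duals, the simple objects of $\cE$ outside of $\cE^0$ span an $\cE^0$-$\cE^0$-bimodule subcategory. Hence, the projection $R\rightarrow R^0$ is a map of $R^0$-$R^0$-bimodules. Now, $U$ is the restriction functor $\cA_R\rightarrow\cA_{R^0}$, whose left adjoint is $y\mapsto y\otimes_{R^0}R$. The projection provides a natural retraction of the unit $y\rightarrow y\otimes_{R^0}R$, which is compatible with the left action of $Z(A)$. In particular, $U$ is surjective.

Passing to duals, the counit $UU^*\Rightarrow Id$ has a natural section $\sigma$ that is compatible with the right action of $Z(A)$. By (F1) and (F2), we may identify $Z(A^0)$ with the 1-category of left $L$-modules in $Z(A)$, and the counit with the action maps $L\otimes y\rightarrow y$. Then, $\sigma_L$ is a left $L$-linear section of the multiplication $\mu$ of $L$. It is also right $L$-linear, because
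$$\sigma_L\,\mu=(L\otimes\mu)\,\sigma_{L\otimes L}=(L\otimes\mu)(\sigma_L\otimes L).$$
So $L$ is separable.

As $U$ is braided, $L$ is commutative. We claim that $L$ lies in the symmetric center of $Z(A)$. Let $\varepsilon:U(L)\rightarrow\one$ be the counit. For any $z$, the morphisms $U(z)\otimes\varepsilon$ and $\varepsilon\otimes U(z)$ are adjoint to morphisms
$$\alpha:z\otimes L\rightarrow U^*U(z),\qquad\alpha':L\otimes z\rightarrow U^*U(z),$$
which are invertible because $z$ has duals. Write $\beta$ for the braiding. Naturality of the braiding of $Z(A^0)$ with respect to $\varepsilon$ gives $\alpha\beta_{L,z}=\alpha'=\alpha\beta_{z,L}^{-1}$, which proves the claim.

We can now apply lemma \ref{lem:symmetric} to $L$. By (F1) and lemma \ref{lem:center}, we have $\FP(L)=\deg(A)$. So $\deg(A)$ is an integer, and its image in $\kk$ is $|\one_{Z(A^0)}|^2_{Z(A)}$. The multiplications of $A$ and of $A^0$ both correspond to the object $i$ of $\cA$. By equation (\ref{eqn:representable}), we therefore have $\Dim_{\fC}(A)=|i|^2_{Z(A)}$ and $\Dim_{\fC}(A^0)=|i|^2_{Z(A^0)}$. Lemma \ref{lem:tower} concludes the proof.
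\end{proof}

It remains to compute the dimension of $A^0$. Let $\cB\subseteq\cA$ be the fusion subcategory generated by the image of the tensor functor $\Omega\fC\rightarrow\cA$ given by $x\mapsto i\circ x$. The cosets of $\cB$ are the indecomposable summands of $\cA$ as a right $\cB$-module 1-category.

\begin{Definition}
Choose a simple object $a$ in every coset of $\cB$. The index of $\cB$ in $\cA$ is the scalar
$$[\cA:\cB]:=\sum_a\frac{|a|^2_{\cA}}{|a|^2_{\cB}}.$$
\end{Definition}

\begin{Proposition}\label{prop:index}
The denominators in this sum are non-zero, and each term depends only on the coset. Moreover,
$$\Dim_{\fC}(A^0)=[\cA:\cB],\qquad[\cA:\cB]\dim(\cB)=\dim(\cA),\qquad|i|^2\dim(\cB)=\dim(\Omega\fC).$$
\end{Proposition}
\begin{proof}
The action of $\Omega\fC$ on $\cA$ by precomposition factors through $\cB$. Thus, the cosets of $\cB$ are the 1-categories $Hom_{\fC}(I,Y)$, where $Y$ runs over the simple summands of $A^0$. Let $a:I\rightarrow Y$ be simple, with squared norm $|a|^2\neq 0$ in $\fC$. By equation (\ref{eqn:representable}) and lemma \ref{lem:tower}, we have $|a|^2=|i|^2|a|^2_{\cB}$. In particular, $|a|^2_{\cB}\neq 0$.

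We apply proposition \ref{prop:sum} to the algebra $A^0$, its regular module, and $X=I$. As $w(\widehat{a})=|a|^2_{\cA}$, we find
$$|a|^2_{\cA}=\omega(Y)|a|^2,\qquad\text{so that}\qquad|a|^2_{\cA}/|a|^2_{\cB}=|i|^2\omega(Y).$$
This depends only on $Y$, and summing over $Y$ gives $[\cA:\cB]=|i|^2\rDim_{\fC}(A^0)=\Dim_{\fC}(A^0)$.

By corollary \ref{cor:homdimension}, the sum of $|a|^2_{\cA}$ over the coset $Hom_{\fC}(I,Y)$ is $\omega(Y)\dim(\Omega\fC)$. For the coset $\cB$, taking $a=i$ shows that $\omega(Y)=1/|i|^2$, which gives the third equality. Summing over all cosets then gives the second.
\end{proof}

Combining propositions \ref{prop:degree} and \ref{prop:index} with theorem \ref{thm:criterion}, we obtain our main result.

\begin{Theorem}\label{thm:formula}
Let $A$ be a connected rigid algebra in a compact semisimple monoidal 2-category $\fC$ over an algebraically closed field $\kk$. Then, $\deg(A)$ is a positive integer, and
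$$\Dim_{\fC}(A)=\deg(A)\,[\cA:\cB].$$
In particular, $A$ is separable if and only if the characteristic of $\kk$ does not divide $\deg(A)$ and $[\cA:\cB]\neq 0$.
\end{Theorem}

\subsection{Examples}

\begin{Example}
In characteristic zero, global dimensions are non-zero by theorem 2.3 of \cite{ENO}. Hence, $\Dim_{\fC}(A)=\deg(A)\dim(\cA)/\dim(\cB)$ is non-zero. Together with remark \ref{rem:corners}, this gives another proof of theorem 5.1.1 of \cite{D9}. Over the complex numbers, squared norms are positive, so that $\Dim_{\fC}(A)$ is a real number with $\Dim_{\fC}(A)\geq\deg(A)\geq 1$.
\end{Example}

\begin{Example}\label{ex:graded}
A connected rigid algebra $A$ in $\mathbf{2Vect}_G$ is a fusion 1-category faithfully graded by a subgroup $H$ of $G$. We have $\cA=A_e$ and $\cB=\mathbf{Vect}$. The fusion 1-category $\cE=\oplus_{h\in H}A_h\boxtimes A_{h^{-1}}$ is faithfully graded with trivial component $\cE^0$. Thus, $\deg(A)=|H|$, and the dimension of $A$ is $|H|\dim(A_e)$.
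\end{Example}

\begin{Example}
Let $\mathcal{D}$ be any braided fusion 1-category, and $\fC=\Mod(\mathcal{D})$. Let $\cA$ be a $\mathcal{D}$-central fusion 1-category that is separable as a $\mathcal{D}$-module. As $\fC$ is connected, the corresponding algebra has degree one. It is therefore separable if and only if the image of $\mathcal{D}$ has non-zero index in $\cA$. This removes the hypothesis that $\mathcal{D}$ be separable from proposition 3.3.3 of \cite{D7}, over an algebraically closed field. For instance, take $\mathcal{D}=\mathbf{Vect}_{\mathbb{Z}/p}$ and $\cA=\mathbf{Vect}_{\mathbb{Z}/p\times G}$ in characteristic $p$. Both global dimensions vanish, whereas the index is $|G|$.
\end{Example}

\begin{Example}\label{ex:notMorita}
The dimension is not a Morita invariant. Let $G$ be a finite group whose order is neither $0$ nor $1$ in $\kk$, and let $\fC=\Mod(\mathbf{Rep}(G))\simeq\mathbf{2Rep}(G)$. The fiber functor makes $X=\mathbf{Vect}$ a simple object of $\fC$. By \cite{D4}, its internal endomorphism algebra $A$ is rigid, and $\Mod_{\fC}(A)\simeq\fC$ as left $\fC$-module 2-categories. So $A$ is Morita equivalent to $I$. We have $\cA=End_{\fC}(X)\simeq\mathbf{Vect}_G$, and $\cB=\mathbf{Vect}$ because the fiber functor is symmetric. As $\fC$ is connected, theorem \ref{thm:formula} gives $\Dim_{\fC}(A)=|G|$. On the other hand, $\Dim_{\fC}(I)=1$.
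\end{Example}

\section{Morita Invariance}\label{sec:Morita}

For the rest of this article, $\fC$ is a fusion 2-category.

\subsection{The Two Traces of an Object}

Let $X$ and $W$ be objects of $\fC$, and let $u:I\rightarrow X'\Box X$ and $v:I\rightarrow W\Box W'$ be simple pivotal 1-morphisms. Such 1-morphisms exist if $X$ and $W$ are non-zero, because $\fC$ has duals. For $z\in\Lambda(X\Box W)$, we define the normalized partial traces
\begin{align*}
E_u(z)&:=\trs\big((X'\Box z)\circ(u\Box W)\big)/\trs(u)\in\Lambda(W),\\
E^v(z)&:=\trs\big((z\Box W')\circ(X\Box v)\big)/\trs(v)\in\Lambda(X).
\end{align*}
Both send $1$ to $1$. In particular, a product of non-zero objects is non-zero.

\begin{Lemma}\label{lem:Fubini}
If $E_u(z)$ and $E^v(z)$ are scalars, then both are equal to
$$\frac{\trs\big((X'\Box z\Box W')\circ(u\Box v)\big)}{\trs(u)\,\trs(v)}.$$
\end{Lemma}
\begin{proof}
By (T6), we can compute the numerator using either $(u\Box W\Box W')\circ v$ or $(X'\Box X\Box v)\circ u$ in place of $u\Box v$. The result then follows from (T2).
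\end{proof}

Let $X$ be a simple object. Choose a dual $X^{\sharp}$, with 1-morphisms $\coev_X:I\rightarrow X^{\sharp}\Box X$ and $\ev_X:X\Box X^{\sharp}\rightarrow I$, and a cusp 2-isomorphism
$$(\ev_X\Box X)\circ(X\Box\coev_X)\cong Id_X.$$
Both $\coev_X$ and $\ev_X$ are simple, as they correspond to $Id_X$ under duality. We equip them with pivotal structures for which the cusp is pivotal. This is possible because its defect is a scalar. The next proposition is an analogue of the sphericality condition of \cite{DR}, in a form that requires no additional structure on $\fC$.

\begin{Proposition}\label{prop:spherical}
For every simple object $X$, we have $\trt(\ev_X)=\trs(\coev_X)$.
\end{Proposition}
\begin{proof}
Set $\chi(X):=\trt(\ev_X)/\trs(\coev_X)\in\kk^{\times}$. Lemma \ref{lem:cusp}, applied to $X\Box\coev_X$ and $\ev_X\Box X$, shows that the scalars $\trt(\coev_X)\circ\coev_X$ and $\ev_X\circ\trs(\ev_X)$ are equal. Therefore,
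$$\chi(X)=|\ev_X|^2/|\coev_X|^2.$$
In particular, $\chi(X)$ does not depend on any choice, and $\chi(I)=1$.

Let $P$ and $Q$ be simple, and let $T$ be a simple summand of $P\Box Q$ with idempotent $z$. We claim that $\chi(T)=\chi(P)\chi(Q)$. Duality data for $P\Box Q$ is given by
\begin{equation}\label{eqn:productdual}
(Q^{\sharp}\Box\coev_P\Box Q)\circ\coev_Q\quad\text{and}\quad\ev_P\circ(P\Box\ev_Q\Box P^{\sharp}).
\end{equation}
The corresponding cusp is pivotal, as it is built from an interchanger and the cusps of $P$ and $Q$. Cutting down by $z$ yields duality data for $T$, whose cusp is pivotal by (T4). Using (T2) and (T3), we compute
\begin{align*}
\trs(\coev_T)&=\trs(\coev_P)\,\trs(\coev_Q)\,E_{\coev_P}(z),\\
\trt(\ev_T)&=\trt(\ev_P)\,\trt(\ev_Q)\,E^{\ev_Q^*}(z).
\end{align*}
The left-hand sides are non-zero, and the two partial traces agree by lemma \ref{lem:Fubini}. This proves the claim.

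Next, let $\ell(X)$ and $r(X)$ be the lengths of the objects $\coev_X^*\circ\coev_X$ and $\ev_X\circ\ev_X^*$ of $\Omega\fC$. These are bounded independently of $X$. Indeed, both objects have the form $f^*\circ f$ for a simple 1-morphism $f$ with source $I$. The multiplicity of a simple object $x$ in $f^*\circ f$ is that of $f$ in $f\circ x$. This is a diagonal entry of a non-negative matrix with spectral radius at most $\FP(x)$, so it is at most $\FP(x)$.

Choose simple objects $Q$ and $P$ for which $\ell(Q)$ and $r(P)$ are maximal. Let $X$ be any simple object, and $T$ a simple summand of $P\Box X\Box Q$. Then, $T$ is a summand of $P'\Box Q$ for some simple $P'$. By (\ref{eqn:productdual}), we have $\coev_T\cong g\circ\coev_Q$, where $g$ is a non-zero 1-morphism between the simple objects that support $\coev_Q$ and $\coev_T$. Write $g^*\circ g\cong Id\oplus g'$. If $g'$ were non-zero, then (S1) would give $\ell(T)>\ell(Q)$. So $g$ is an equivalence by (S2), and $|\coev_T|^2=|\coev_Q|^2$. In the same way, $|\ev_T|^2=|\ev_P|^2$. Applying the claim twice, we find
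$$\chi(P)\chi(X)\chi(Q)=\chi(T)=|\ev_P|^2/|\coev_Q|^2.$$
The right-hand side does not depend on $X$. Hence, $\chi(X)=\chi(I)=1$.
\end{proof}

\subsection{Reciprocity}

Let $A$ be a rigid algebra in $\fC$, $X$ a simple object of $\fC$, and $M$ any simple object of $\fM_A$. If $z$ is a module endomorphism of $Id_{X\Box M}$, then $E_u(z)$ is a module endomorphism of $Id_M$, and hence a scalar. The element $E^v(z)$ is a scalar as well, since $X$ is simple. By lemma \ref{lem:Fubini}, they have a common value $E_{X,M}(z)$, which depends neither on $u$ nor on $v$. For $M={_jA}$, taking $v=i_j$ recovers equation (\ref{eqn:E}).

We may therefore use equation (\ref{eqn:weight}) to define the weight of a simple 1-morphism $X\Box M\rightarrow N$, for any two simple objects $M$ and $N$ of $\fM_A$. The definition of $E_u$ involves only the action of $\fC$ on $\fM_A$. Consequently, weights are preserved by equivalences of $\fC$-module 2-categories.

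Given $g:X\Box M\rightarrow N$, we set
$$g':=(X^{\sharp}\Box g)\circ(\coev_X\Box M),\qquad g^{\vee}:=(g')^*.$$
The assignment $g\mapsto g^{\vee}$ is a contravariant equivalence from $Hom_A(X\Box M,N)$ to $Hom_A(X^{\sharp}\Box N,M)$.

\begin{Lemma}\label{lem:reciprocity}
For every simple 1-morphism $g:X\Box M\rightarrow N$, we have $w(g)=w(g^{\vee})$.
\end{Lemma}
\begin{proof}
A pivotal structure on $g$ induces one on $g'$, and one on $g^{\vee}$. The 2-isomorphism $(\ev_X\Box N)\circ(X\Box g')\cong g$ is pivotal, since it is composed of an interchanger and the cusp. We compute $E_{X,M}$ with $u=\coev_X$, and $E_{X^{\sharp},N}$ with $u=\ev_X^*$. By (T2) and (T3), we obtain
$$\trs(g')=\trs(\coev_X)\,E_{X,M}(\trs(g)),\qquad\trt(g)=\trt(\ev_X)\,E_{X^{\sharp},N}(\trt(g')).$$
As $\trt(g^{\vee})=\trs(g')$ and $\trs(g^{\vee})=\trt(g')$, it follows that
$$\trs(\coev_X)\,w(g)=\trt(g)\,\trs(g')=\trt(\ev_X)\,w(g^{\vee}).$$
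We conclude using proposition \ref{prop:spherical}.
\end{proof}

For simple objects of $\fM_A$, write $M\sim N$ if $Hom_A(X\Box M,N)\neq 0$ for some $X$. This relation is symmetric by the equivalence above. It is also transitive. Namely, if $g:X\Box M\rightarrow N$ is non-zero, then $Id_{Y\Box N}$ is a summand of $Y\Box(g\circ g^*)$, so precomposition with $Y\Box g$ preserves non-zero 1-morphisms.

By equation (\ref{eqn:corner}), we have ${_jA}\sim N$ if and only if $N_j\neq 0$. So every class contains some ${_jA}$, and grouping the corners ${_jA_l}$ according to the classes expresses $A$ as a direct sum of rigid algebras. We call $A$ indecomposable if there is exactly one class. Connected rigid algebras are indecomposable.

\begin{Theorem}\label{thm:Morita}
The reduced dimensions $\rDim_j(A)$ of an indecomposable rigid algebra $A$ in a fusion 2-category $\fC$ do not depend on $j$. If a rigid algebra $B$ is Morita equivalent to $A$, then $B$ is indecomposable, and $\rDim_{\fC}(A)=\rDim_{\fC}(B)$.
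\end{Theorem}
\begin{proof}
An equivalence $\Mod_{\fC}(B)\simeq\Mod_{\fC}(A)$ of $\fC$-module 2-categories restricts to an equivalence $\fM_B\simeq\fM_A$, which we use to identify the two. In particular, $B$ is indecomposable. Set $M={_jA}$ and $N={_lB}$. We will show that $\rDim_j(A)=\rDim_l(B)$. The case $B=A$ gives the first assertion.

Call $g:X\Box M\rightarrow N$ elementary if $X$ is simple and the functor $x\mapsto g\circ(x\Box M)$ is fully faithful on $End_{\fC}(X)$. We identify two elementary 1-morphisms if they are isomorphic after precomposition with $e\Box M$, for an equivalence $e$ in $\fC$. Write $g=\widehat{f}$ with $f:X\rightarrow N_j$. Then, $g$ is elementary if and only if $f^*\circ f\cong Id_X$, that is, if and only if $f$ is an equivalence onto a simple summand of $N_j$. So the classes of elementary 1-morphisms correspond to the simple summands of $N_j$, and $|f|^2=1$ for each of them. Proposition \ref{prop:sum}, applied to $A$ and to $B$, now gives
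$$\rDim_j(A)=\sum_{[g:X\Box M\rightarrow N]}w(g),\qquad\rDim_l(B)=\sum_{[h:Y\Box N\rightarrow M]}w(h),$$
where both sums run over classes of elementary 1-morphisms.

For a 1-morphism $x$ of $\fC$ with target $X$ and dual $x^{\sharp}$, there is a natural isomorphism
$$\big(g\circ(x\Box M)\big)^{\vee}\cong g^{\vee}\circ\big((x^{\sharp})^*\Box N\big).$$
Further, $X\mapsto X^{\sharp}$ and $x\mapsto(x^{\sharp})^*$ define an autoequivalence of $\fC$ that reverses 2-morphisms. Hence, $g\mapsto g^{\vee}$ is a bijection between the two indexing sets. By lemma \ref{lem:reciprocity}, the two sums agree term by term.
\end{proof}

In example \ref{ex:notMorita}, we have $|i|^2=|G|$ by proposition \ref{prop:index}, so that both algebras have reduced dimension one.

\section{Separable Fusion 2-Categories}\label{sec:F2C}

\subsection{The Dimension of the 2-Category of Modules}

A multifusion 1-category is separable if and only if all of its diagonal fusion components have non-zero global dimension. This follows from theorem 2.6.7 of \cite{DSPS}, or from theorem \ref{thm:criterion} and remark \ref{rem:corners}. A compact semisimple 2-category $\fM$ is locally separable if $\dim End(M)\neq 0$ for every simple object $M$. In that case, following definition 1.2.28 of \cite{DR}, we set
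$$\dim(\fM):=\sum_{[M]\in\pi_0(\fM)}\frac{1}{\dim End(M)}.$$
This is well-defined by corollary \ref{cor:homdimension}.

Let $A$ be a rigid algebra in $\fC$, let $M$ and $N$ be simple objects of $\fM_A$, and let $X$ be a simple object of $\fC$. We write $p_N\in\Lambda(X\Box M)$ for the projection onto the summands that lie in the connected component of $N$. For any idempotent $p\leq p_N$, corollary \ref{cor:homdimension} gives
\begin{equation}\label{eqn:totalweight}
\sum_{g\,:\,p_g\leq p}w(g)=\dim End_A(N)\;E_{X,M}(p),
\end{equation}
where $g$ runs over isomorphism classes of simple 1-morphisms $X\Box M\rightarrow N$.

\begin{Proposition}\label{prop:propagation}
If $M\sim N$, then $\dim End_A(M)=0$ if and only if $\dim End_A(N)=0$.
\end{Proposition}
\begin{proof}
Pick a simple object $X$ with $Hom_A(X\Box M,N)\neq 0$, and set $\mathcal{F}:=End_A(M)$. Let $C$ be the subalgebra of $\Lambda(X\Box M)$ consisting of the elements $z$ such that $z\circ(X\Box y)=(X\Box y)\circ z$ for all $y$ in $\mathcal{F}$. It is a product of copies of $\kk$, and it contains the non-zero idempotent $p_N$. Let $p\leq p_N$ be a primitive idempotent of $C$.

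We claim that $E_{X,M}(p)\neq 0$. The pivotal structure of $\coev_X$ makes $K:=\coev_X^*\circ\coev_X$ a Frobenius algebra in $\Omega\fC$, with form $\lambda$. Further, $x\mapsto x\Box M$ defines a tensor functor $\Phi$ from $\Omega\fC$ to the Drinfeld center $\mathcal{Z}(\mathcal{F})$, with half-braidings given by interchangers. Duality and adjunction give isomorphisms of algebras
$$\Lambda(X\Box M)\cong End(\coev_X\Box M)\cong Hom_{\mathcal{F}}(Id_M,K\Box M).$$
They carry $E_{X,M}$ to composition with $\Phi(\lambda)/\trs(\coev_X)$. An element lies in $C$ if and only if the corresponding endomorphism of $\coev_X\Box M$ commutes with the interchanger of $\coev_X$ and $y$, for all $y$. By adjunction, this means that the corresponding morphism $Id_M\rightarrow K\Box M$ commutes with the half-braidings. Thus, $C\cong Hom_{\mathcal{Z}(\mathcal{F})}(\one,\Phi(K))$.

Although $\mathcal{Z}(\mathcal{F})$ need not be semisimple, the tensor subcategory generated by the image of $\Phi$ is, because its unit is projective by (F1). So the Frobenius pairing of $\Phi(K)$ restricts to a non-degenerate pairing on $C$. This pairing is a non-zero multiple of $(z,z')\mapsto E_{X,M}(zz')$. As $pC=\kk p$, the claim follows.

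The 1-morphisms $X\Box M\rightarrow N$ supported on $p$ are closed under precomposition with $X\Box y$, for $y$ in $\mathcal{F}$. As $(g\circ(X\Box y))^{\vee}\cong y^*\circ g^{\vee}$, their images under $g\mapsto g^{\vee}$ form an $\mathcal{F}$-module summand of $Hom_A(X^{\sharp}\Box N,M)$. For a simple summand $T$ of $X^{\sharp}\Box N$, the $\mathcal{F}$-module $Hom_A(T,M)$ is zero or indecomposable. So these images are exactly the 1-morphisms supported on some idempotent $p'\leq p_M$. By equation (\ref{eqn:totalweight}) and lemma \ref{lem:reciprocity}, we get
$$\dim End_A(N)\;E_{X,M}(p)=\dim End_A(M)\;E_{X^{\sharp},N}(p').$$
Thus, $\dim End_A(M)=0$ implies $\dim End_A(N)=0$. The converse follows by symmetry.
\end{proof}

Taking $A=I$ gives the following result.

\begin{Corollary}\label{cor:locallyseparable}
A fusion 2-category $\fC$ is locally separable if and only if $\dim(\Omega\fC)\neq 0$.
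\end{Corollary}

\begin{Theorem}\label{thm:Lagrange}
Let $\fC$ be a fusion 2-category with $\dim(\Omega\fC)\neq 0$, and $A$ an indecomposable rigid algebra in $\fC$. If $Hom_{\fC}(I,A)$ is not separable, then $\rDim_{\fC}(A)=0$. If $Hom_{\fC}(I,A)$ is separable, then $\fM_A$ is locally separable, and
$$\rDim_{\fC}(A)\,\dim(\fM_A)=\dim(\fC).$$
\end{Theorem}
\begin{proof}
Set $M={_jA}$, and let $N$ be a simple object of $\fM_A$, so that $N_j\neq 0$. Given a simple object $X$ of $\fC$, we compute the sum of the weights of all simple 1-morphisms $X\Box M\rightarrow N$ in two ways. By proposition \ref{prop:sum} and corollary \ref{cor:homdimension}, it is $\dim End_{\fC}(X)\sum_Y\omega(Y)$, where $Y$ runs over the simple summands of $N_j$ in the component of $X$. By equation (\ref{eqn:totalweight}), it is $\dim End_A(N)\,E_{X,M}(p_N)$. Thanks to corollary \ref{cor:locallyseparable}, we may divide by $\dim End_{\fC}(X)$. Summing over a set of representatives of $\pi_0(\fC)$, we get
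\begin{equation}\label{eqn:rdim}
\rDim_{\fC}(A)=\dim End_A(N)\sum_{[X]\in\pi_0(\fC)}\frac{E_{X,M}(p_N)}{\dim End_{\fC}(X)}.
\end{equation}

The diagonal components of $Hom_{\fC}(I,A)$ are the fusion 1-categories $End_A({_lA})$. If one of them has dimension zero, then equation (\ref{eqn:rdim}) with $N={_lA}$ shows that $\rDim_{\fC}(A)=0$. Otherwise, $\fM_A$ is locally separable by proposition \ref{prop:propagation}. We then divide equation (\ref{eqn:rdim}) by $\dim End_A(N)$, and sum over $\pi_0(\fM_A)$. As the idempotents $p_N$ add up to $1$, and $E_{X,M}(1)=1$, the right-hand side becomes $\dim(\fC)$.
\end{proof}

\subsection{Characterizing Separable Fusion 2-Categories}

Following \cite{D10}, a fusion 2-category is separable if it is locally separable and its Drinfeld center is compact semisimple. We recall how this condition is expressed using an algebra.

Assume that $\fC$ is locally separable. By \cite{D3}, the 2-Deligne tensor product $\mathfrak{D}:=\fC\boxtimes\fC^{mop}$ is a locally separable fusion 2-category. We have $\pi_0(\mathfrak{D})=\pi_0(\fC)\times\pi_0(\fC)$, and $End(X\boxtimes Y)\simeq End(X)\boxtimes End(Y)$. The 2-category $\mathfrak{D}$ acts on $\fC$, with $X\boxtimes Y$ sending $W$ to $X\Box W\Box Y$. By the main theorem of \cite{D4}, the internal endomorphism algebra $\cR_{\fC}$ of $I$ is a rigid algebra in $\mathfrak{D}$, and there is an equivalence $\Mod_{\mathfrak{D}}(\cR_{\fC})\simeq\fC$ of $\mathfrak{D}$-module 2-categories that sends $\cR_{\fC}$ to $I$. In particular, $\cR_{\fC}$ is connected, and its underlying fusion 1-category is $\Omega\fC$. In \cite{D9}, the dimension of $\fC$ is defined as $\Dim(\fC):=\Dim_{\mathfrak{D}}(\cR_{\fC})$.

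The Drinfeld center of $\fC$ is the 2-category of $\mathfrak{D}$-module endofunctors of $\fC$ (see section 2 of \cite{D9}). By proposition 5.1.6 and theorem 5.3.2 of \cite{D8}, as recalled in section 1.3 of \cite{D10}, it is compact semisimple if and only if $\cR_{\fC}$ is Morita equivalent to a separable algebra. By theorems \ref{thm:criterion} and \ref{thm:Morita}, this happens if and only if $\rDim_{\mathfrak{D}}(\cR_{\fC})\neq 0$.

\begin{Proposition}\label{prop:canonical}
Let $\fC$ be a locally separable fusion 2-category. Then, $\rDim_{\mathfrak{D}}(\cR_{\fC})=\dim(\fC)$, and
$$\Dim(\fC)=\dim(\Omega\fC)\dim(\fC)=\deg(\cR_{\fC})\quad\text{in }\kk.$$
\end{Proposition}
\begin{proof}
Equation (\ref{eqn:rdim}), applied to $\cR_{\fC}$ with $M=N=I$, reads
$$\rDim_{\mathfrak{D}}(\cR_{\fC})=\sum_{[X],[Y]\in\pi_0(\fC)}\frac{\dim(\Omega\fC)\,E_{X\boxtimes Y,I}(p_I)}{\dim End_{\fC}(X)\,\dim End_{\fC}(Y)}.$$
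We may compute $E_{X\boxtimes Y,I}$ using a 1-morphism of the form $u\boxtimes v$, with $u:I\rightarrow X'\Box X$ and $v:I\rightarrow Y\Box Y'$. This gives the expression in lemma \ref{lem:Fubini}. Hence, $E_{X\boxtimes Y,I}$ coincides with the functional $E_{X,Y}$ for the left action of $\fC$ on itself. For this action, equation (\ref{eqn:totalweight}) and lemma \ref{lem:reciprocity} give
$$\dim(\Omega\fC)\,E_{X,Y}(p_I)=\sum_{g:X\Box Y\rightarrow I}w(g)=\sum_{h:X^{\sharp}\rightarrow Y}w(h)=\sum_{h:X^{\sharp}\rightarrow Y}|h|^2.$$
By corollary \ref{cor:homdimension}, this is $\dim End_{\fC}(Y)$ if $Y$ lies in the component of $X^{\sharp}$, and it is zero otherwise. The double sum therefore reduces to $\dim(\fC)$.

For the algebra $\cR_{\fC}$, we have $\cA=\cB=\Omega\fC$. So the index is one, and $\Dim(\fC)=\deg(\cR_{\fC})$ by theorem \ref{thm:formula}. Finally, proposition \ref{prop:index} gives $|i|^2=\dim(\Omega\mathfrak{D})/\dim(\cB)=\dim(\Omega\fC)$, whence $\Dim(\fC)=\dim(\Omega\fC)\dim(\fC)$.
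\end{proof}

\begin{Theorem}\label{thm:separableF2C}
A fusion 2-category $\fC$ over an algebraically closed field is separable if and only if $\dim(\Omega\fC)\neq 0$ and $\dim(\fC)\neq 0$. In this case, a rigid algebra $A$ in $\fC$ is separable if and only if the multifusion 1-category $Hom_{\fC}(I,A)$ is separable.
\end{Theorem}
\begin{proof}
The first assertion follows from corollary \ref{cor:locallyseparable} and proposition \ref{prop:canonical}. For the second, both conditions can be checked on the indecomposable summands of $A$, so we may assume that $A$ is indecomposable. As $\dim(\fC)\neq 0$, theorem \ref{thm:Lagrange} shows that $\rDim_{\fC}(A)\neq 0$ if and only if $Hom_{\fC}(I,A)$ is separable. We conclude by theorem \ref{thm:criterion}.
\end{proof}

\begin{Remark}
Neither hypothesis can be dropped from the second assertion. Let $\kk$ have characteristic $p$. The algebra $\mathbf{Vect}_{\mathbb{Z}/p}$ in $\mathbf{2Vect}_{\mathbb{Z}/p}$ is not separable by example \ref{ex:graded}, although its underlying fusion 1-category is $\mathbf{Vect}$. Conversely, the unit of $\Mod(\mathbf{Vect}_{\mathbb{Z}/p})$ is a separable algebra, although its underlying fusion 1-category has dimension zero.
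\end{Remark}

\end{document}
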